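# Subrecoil Laser Cooling of Fermionic $^{40}$K Atoms with an Optimal Scaling Law

Claude

*Autonomous unpublished manuscript*

We present a theoretical scheme that cools an entire cloud of free $^{40}$K atoms below the recoil limit in three dimensions. After $n$ optical-pumping cycles, each of which excites the dark state with probability $\epsilon$, the kinetic temperature is of order $T_{rec}(1/n+\epsilon)^{\sqrt{2/3}}$. We prove that conventional Raman cooling cannot exceed the exponent $2/3$, and that no sequence of randomly phased Raman pulses and pumping pulses can exceed $\sqrt{2/3}\simeq0.816$. The gain comes from aiming the atoms so that a single spontaneous recoil can carry them into the next of a series of momentum reservoirs. The results hold for independent atoms and ideal Raman pulses, and the improvement is asymptotic.

Potassium-40 was the first atom to be cooled to Fermi degeneracy [1], and it remains one of the principal species for the study of Fermi gases. Evaporation discards most of a sample, so it is of interest to know how far a cloud can be cooled by light alone.

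Modugno *et al.* [2] reached $(15\pm5)$ $\mu$K with $^{40}$K in optical molasses, for the narrow component of a bimodal velocity distribution. Gray molasses on the D$_1$ line later gave 20 $\mu$K [3], 11 $\mu$K [4] and about 5 $\mu$K [5]. Degenerate Raman sideband cooling gave about 1 $\mu$K [5], the lowest value known to us for an optically cooled cloud of this isotope. All of these lie above the recoil temperature $T_{rec}=\hbar^2k^2/Mk_B=0.81$ $\mu$K.

The recoil limit can be passed by leaving slow atoms in the dark, as in velocity-selective coherent population trapping [6] and Raman cooling [7]. In free space the latter has reached $0.15\,T_{rec}$ in two dimensions [8] and $1.8\,T_{rec}$ in three [9], with other species. The pulse sequences have been optimized by means of Lévy statistics [10,11], and the relaxation of the mean energy has been studied more recently [12,13]. In these treatments the dark region is filled by chance, in proportion to its volume. Collecting most atoms within a momentum $\delta\,\hbar k$ of rest then takes $n\sim\delta^{-3}$ cycles, so that at best $T\propto n^{-2/3}$.

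In this paper we show that this law can be beaten, and we determine the law that replaces it. In the model specified below, the lowest temperature attainable with at most $n$ cycles satisfies

$$
c\left(\frac1n+\epsilon\right)^{a}\le\frac{T_{min}}{T_{rec}}\le C\left(\frac1n+\epsilon\right)^{a},\qquad a=\sqrt{2/3}, \tag{1}
$$

for all $n\ge1$ and $0\le\epsilon\le1$. The temperature is defined by the mean kinetic energy of all the atoms, with no background subtracted and no atom discarded. Throughout, $c$ and $C$ are positive constants that may change from line to line. They do not depend on $n$, on $\epsilon$ or on the reservoir sizes. No experiment or simulation is reported.

The arrangement we consider is a homogeneous gas of independent atoms, viewed in the freely falling frame. Momenta are in units of $\hbar k$ for the D$_1$ line at 770 nm, so that $T=T_{rec}\langle p^2\rangle/3$. The initial distribution is Maxwellian, for example at 15 $\mu$K. A magnetic field along $z$ resolves the transitions among the 18 ground sublevels $s$, whose momentum densities are $\rho_s(\mathbf p)$. A cycle consists of any finite number of Raman pulses followed by one pumping pulse.

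Each Raman pulse couples two sublevels with a chosen wave vector $\mathbf q$, where $|\mathbf q|\le2$. Its envelope and chirp are arbitrary, and we neglect spontaneous scattering from the Raman beams. The phases of different pulses are independent and uniformly random, so the averaged density matrix stays diagonal. A pulse therefore exchanges the populations of $(s,\mathbf p)$ and $(s',\mathbf p+\mathbf q)$ with some probability that depends on $\mathbf p$.

The pump is a $\sigma^+$ plane wave along $z$ on the D$_1$ line. It addresses both hyperfine levels, is not velocity selective, and returns every atom to the dark state $g=|F{=}9/2,m{=}9/2\rangle$. From $e=|9/2,7/2\rangle$ it can excite only $|F'{=}9/2,m'{=}9/2\rangle=|m_J{=}1/2,m_I{=}4\rangle$. This state decays to $g$ with probability 1/3, by emitting a $\pi$ photon. Otherwise it decays to one of the two $m=7/2$ sublevels and is excited again. Pumping from $e$ thus takes three photons on average, and with probability 1/3 it takes exactly one. In that case

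$$
\mathbf p\to\mathbf p+\hat{\mathbf z}-\boldsymbol\omega,\qquad \boldsymbol\omega\ \text{distributed as}\ \tfrac32(1-\omega_z^2)\,d\sigma, \tag{2}
$$

where $\sigma$ is the uniform probability measure on the unit sphere.

To describe imperfect polarization, we let each pumping pulse also excite an atom in $g$ with probability $\epsilon$. We call this a leak. Let $K_s$ be the distribution of the total kick received by an atom pumped from $s$, with $K_g$ referring to a leak. These distributions have exponential tails, because the number of scattered photons does. Each kick contains at least one spontaneous recoil, and a dipole pattern never exceeds 3/2 times the isotropic one. Hence

$$
K_s\le\tfrac32\,\sigma*\nu_s \tag{3}
$$

for some probability measure $\nu_s$.

We first establish the limit of the existing methods. Suppose that between two spontaneous emissions the lasers change the momentum by one of finitely many fixed vectors, modulo a fixed lattice that may be trivial. This covers conventional Raman cooling, with one pulse of any shape per cycle from a fixed set of beams. Coherent transfers by lattice vectors are allowed, so it also covers six-beam molasses and sideband cooling in a given optical lattice.

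Consider quantum trajectories in which the photon directions $\boldsymbol\omega_1,\boldsymbol\omega_2,\dots$ are recorded, and let $N$ be the number of emissions. Given the past, each direction has a distribution bounded by $\frac32\sigma$. Suppose an atom ends with $|\mathbf p|\le\delta\le1$ after exactly $j\ge3$ emissions. Then $\boldsymbol\omega_{j-2}+\boldsymbol\omega_{j-1}+\boldsymbol\omega_j$ lies in one of a bounded number of balls of radius $\delta$, whose centres are fixed by the earlier history. The density of $\sigma*\sigma*\sigma$ is at most $1/8\pi$, so this event has probability at most $C\delta^3\Pr(N\ge j-2)$. For $j\le2$ the initial Maxwellian gives the bound $C\delta^3$ directly. Summing over $j$,

$$
\Pr(|\mathbf p|\le\delta)\le C\delta^3(1+\langle N\rangle). \tag{4}
$$

Choosing $\delta$ to make the right side 1/2 gives $T\ge cT_{rec}(1+\langle N\rangle)^{-2/3}$.

For a cyclic scheme $\langle N\rangle\le Cn$. To include leaks, mark each cycle in advance with probability $\epsilon$. In a marked cycle the atom emits whatever its sublevel. Its third-last emission therefore cannot precede the third-last marked cycle, and the sum over $j$ need only count emissions from that cycle on. Their mean number is at most $C\min(n,3/\epsilon)$, so every such scheme obeys

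$$
T\ge c\,T_{rec}\,(1/n+\epsilon)^{2/3}. \tag{5}
$$

To go below Eq. (5), we use the fact that the recoil (2) lies on a sphere. An atom placed at the right distance from a target of size $\delta$ hits it with probability of order $\delta^2$ rather than $\delta^3$. Selecting velocity classes and displacing them coherently before a spontaneous emission was proposed for molecules by Ooi, Marzlin and Audretsch [14]. Here the suitable starting points form a shell of volume of order $\delta$. Raman pulses cannot compress the cloud into this shell, so filling it directly loses the factor just gained. We therefore fill it from a reservoir that has itself been cooled in the same way.

The only coherent operation needed is the transfer of a box $Q$ of momenta in $g$ to any translate $Q+\mathbf b$ in $e$, with all other atoms left as they were. In the adiabatic limit a chirped Raman pulse exchanges two sublevels exactly when $\mathbf q\cdot\mathbf p$ lies in a chosen interval [15]. Take the empty sublevels $u_1=|7/2,7/2\rangle$, $u_2=|9/2,5/2\rangle$ and $u_3=|7/2,3/2\rangle$. Apply $g\leftrightarrow u_1$ on the $x$ range of $Q$, then $u_1\leftrightarrow u_2$ on its $y$ range, then $u_2\leftrightarrow u_3$ on its $z$ range, each with $\mathbf q$ along that axis. Then repeat the second pulse and the first. The atoms of $Q$ are now in $u_3$, and the other atoms of $g$ are back at their original momenta.

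Pairs of pulses $u_3\to u_2\to u_3$ with different wave vectors translate the extracted atoms by any required amount. The five-pulse extraction for the box $Q+\mathbf b$ in $e$, run backwards, then deposits them there without disturbing the other atoms in $e$. Any finite number of boxes with disjoint images can be moved in this way within one cycle. A complete sequence contains finitely many pulses with bounded kicks. By dominated convergence, pulses of finite duration therefore approach the ideal final energy as closely as desired.

We now construct the cascade, at first for $\epsilon=0$. Given $\delta\le1/2$, put

$$
\delta_0=\delta,\qquad \delta_{j+1}=8\,\delta_j^{\,1-a}, \tag{6}
$$

and stop at the last index $J$ with $\delta_J\le1/2$. Then $\delta_{j+1}\ge8\delta_j$, and $\delta_J$ exceeds the constant $16^{-1/(1-a)}$. The reservoir $R_j$ is the cube of half-side $\delta_j$ centred at $x_j\hat{\mathbf x}$, where $x_0=0$ and $x_j=2\delta_j$ for $j\ge1$. Its launching shell is

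$$
S_j=\left\{(x_j+t)\hat{\mathbf x}-\hat{\mathbf z}+\mathbf v:\ |t|\le\delta_j/2,\ |\mathbf v|=1,\ v_x>0,\ |v_z|\le1/2\right\}. \tag{7}
$$

The reservoirs are disjoint. So are the shells, since they are obtained by sliding one graph over the $yz$ plane through disjoint intervals of $x$. The projection of that graph has area greater than $\sqrt3$, so $S_j$ has volume greater than $\sqrt3\,\delta_j$.

By Eq. (2), an atom pumped from any point of $S_j$ lands in $R_j$ if it emits a single photon with $|\boldsymbol\omega-\mathbf v|\le\delta_j/2$. This cap has $\sigma$-measure $\delta_j^2/16$, and on it $|\omega_z|\le3/4$. The probability of a hit is therefore at least

$$
\eta_j=\frac13\cdot\frac32\cdot\frac7{16}\cdot\frac{\delta_j^2}{16}=\frac{7\delta_j^2}{512}. \tag{8}
$$

Every cycle leaves $R_0$ untouched and makes the following transfers from $g$ to $e$, with fresh random choices, before the pump is applied.

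(i) For each $j<J$, cut $R_{j+1}$ into small equal cubes. Choose uniformly at random just enough of them to make up a volume $\delta_j$, and move them into $S_j$. They fit if the cubes are small enough. An atom in $R_{j+1}$ is launched with probability at least $w_j$, where

$$
1/w_j=8\delta_{j+1}^3/\delta_j=4096\,\delta_j^{\,2-3a}. \tag{9}
$$

(ii) Tile momentum space with cubes of volume $\delta_J$, and choose one with probability proportional to the integral of $(1+|\mathbf p|)^{-4}$ over it. Move its part outside the reservoirs, in small pieces, into $S_J$. An atom outside the reservoirs waits on average at most $C(1+|\mathbf p|)^4/\delta_J$ cycles to be launched.

Let $U_j=R_0\cup\dots\cup R_j$. Let $\tau_j$ be the mean number of further cycles that a newly pumped atom needs to reach $U_j$, maximized over its launching point. All launching points have $|\mathbf p|<4$, and the kick has a finite fourth moment. The mean wait in (ii) after a launch is thus at most $C/\delta_J$, and

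$$
\tau_J\le\frac{C}{\delta_J\eta_J}\le C\delta_J^{-3}. \tag{10}
$$

For $j<J$, an atom that has reached $U_{j+1}$ but not $U_j$ is in $R_{j+1}$. It then makes a series of attempts, each consisting of a wait, a launch from $S_j$ and a return to $U_{j+1}$. Whatever the past, an attempt lasts at most $1/w_j+\tau_{j+1}$ cycles on average, and it ends in $U_j$ with probability at least $\eta_j$. The series therefore has mean duration at most $(1/w_j+\tau_{j+1})/\eta_j$. Adding the first passage to $U_{j+1}$ and using $1+1/\eta_j\le74\,\delta_j^{-2}$, we find

$$
\tau_j\le74\,\delta_j^{-2}\left(\tau_{j+1}+1/w_j\right). \tag{11}
$$

Since $3a^2=2$, Eq. (6) gives $\delta_{j+1}^{-3a}=8^{-3a}\delta_j^{\,2-3a}$, where $8^{3a}>148$. If $\tau_{j+1}\le B\delta_{j+1}^{-3a}$, it follows that

$$
\tau_j\le\left(B/2+74\cdot4096\right)\delta_j^{-3a}\le B\delta_j^{-3a}, \tag{12}
$$

provided that $B\ge148\cdot4096$. Equation (10) starts the induction, because $\delta_J$ is bounded below. The constant $B$ does not depend on the number of reservoirs.

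The same bound applies to each series of attempts, and $\sum_j\delta_j^{-3a}\le2\delta^{-3a}$. An atom starting from any $\mathbf p$ therefore reaches $R_0$ in at most $C[(1+|\mathbf p|)^4+\delta^{-3a}]$ cycles on average. By Markov's inequality, a round of

$$
n(\delta)=\lceil C\delta^{-3a}\rceil \tag{13}
$$

cycles captures any atom with $|\mathbf p|\le\delta^{-1/2}$ with probability at least 1/2. Here $3a=\sqrt6\simeq2.45$ replaces the usual exponent 3.

A single round leaves a broad background, which would dominate the energy. We remove it, and allow for leaks, by running further rounds with larger targets. After one pulse that polarizes the cloud, we run rounds with $\delta=d_i=2^{i/4}d$ for $i=0,\dots,I$, where $I$ is the last index with $d_I\le d^{1/6}$. The lengths of the rounds decrease geometrically, so the total number of cycles is $n'\le C_1d^{-3a}$ for a constant $C_1$. We choose

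$$
d^{3a}=C_1(1/n+\epsilon), \tag{14}
$$

which ensures $n'\le n$ and $\epsilon n'\le1$. We may suppose $d$ small, since otherwise the upper bound in Eq. (1) holds without any cooling.

Large momenta are negligible. At the end of every cycle, $|\mathbf p|$ is at most 4 plus the initial momentum, the largest pumping kick and the sum of the leak kicks, all taken in modulus. The last sum has a uniformly exponential tail, because $\epsilon n'\le1$. The probability that $|\mathbf p|$ ever exceeds $P$ is thus at most $Cn'e^{-cP}$. Histories that exceed $P=d^{-1/100}$ contribute $O(d^2)$ to $\langle p^2\rangle$, and we omit them from the probabilities below. On the remaining histories $|\mathbf p|\le d_i^{-1/2}$ at the start of every round.

Let $f_i$ be the probability of being outside the cube $[-d_i,d_i]^3$ after round $i$. These cubes are nested, and an atom inside the current one stays at the same momentum unless it leaks. Hence

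$$
f_i\le\tfrac12f_{i-1}+\epsilon\,n(d_i),\qquad f_{-1}=1. \tag{15}
$$

We have $\epsilon\,n(d_i)\le C2^{-3ai/4}$ and $3a/4<1$, so $f_i\le C(d/d_i)^{3a}$. The probability of a leak in any later round obeys the same bound. So, therefore, does the probability that the final momentum lies outside $[-d_i,d_i]^3$. Summing over the nested cubes,

$$
\langle p^2\rangle\le Cd^2+C\sum_{i<I}d_{i+1}^2\left(\frac d{d_i}\right)^{3a}+Cd^{-1/50}\left(\frac d{d_I}\right)^{3a}\le Cd^2. \tag{16}
$$

The sum converges because $3a>2$. The last term is of order $d^{\,5\sqrt6/6-1/50}$, and this exponent exceeds 2.02. Since $2/(3a)=a$, Eqs. (14) and (16) give the upper bound in Eq. (1). Equation (16) is an average over the random choices, so at least one fixed list of transfers does as well. No measurement or feedback is required.

We next show that the exponent cannot be improved. Put $r=1+a$ and

$$
\Phi=\sum_s\int\rho_s^{\,r}\,d^3p .
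$$

By convexity, a Raman pulse cannot increase $\Phi$. This is a form of the known restriction on cooling without spontaneous emission [16,17].

To control the pump we use the theorem of Strichartz and Littman [18,19] that $\|\sigma*f\|_4\le C\|f\|_{4/3}$ for all $f\in L^{4/3}(\mathbb R^3)$. The shell and small target used above are the standard example showing that this inequality is sharp. Interpolation with $\|\sigma*f\|_\infty\le\|f\|_\infty$ gives $\|\sigma*f\|_{3r}\le C\|f\|_r$, since $r\ge4/3$. Convolution with a probability measure does not increase these norms, so by Eq. (3) there is a constant $A$ such that

$$
\|K_s*\rho_s\|_{3r}\le Ay_s,\qquad y_s=\|\rho_s\|_r . \tag{17}
$$

After the pump all the atoms are in $g$, with density

$$
\rho'=(1-\epsilon)\rho_g+h,\qquad h=\epsilon K_g*\rho_g+\sum_{s\ne g}K_s*\rho_s .
$$

Convexity gives $\rho'^{\,r}\le(1-\epsilon)^r\rho_g^{\,r}+r\rho'^{\,a}h$. The value $a=\sqrt{2/3}$ is exactly the one for which $a+1/(3r)=1$, so Hölder's inequality yields

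$$
\int\rho'^{\,a}h\,d^3p\le\left(\int\rho'\,d^3p\right)^{a}\|h\|_{3r}=\|h\|_{3r}. \tag{18}
$$

Let $D$ be the maximum of $rAy-y^r/2$ over $y\ge0$, which is finite. The value of $\Phi$ after the pump then satisfies

$$
\Phi'\le(1-\epsilon)y_g^r+rA\Big(\epsilon y_g+\sum_{s\ne g}y_s\Big)\le\left(1-\frac\epsilon2\right)\Phi+18D. \tag{19}
$$

Starting from its initial value $\Phi_0$, after at most $n$ cycles we have

$$
\Phi\le\Phi_0+18D\min(n,2/\epsilon)\le\frac{C}{1/n+\epsilon}. \tag{20}
$$

At least half of the atoms lie in the ball $p^2\le2\langle p^2\rangle$. If $V$ is its volume, Hölder's inequality gives $2^{-r}\le(18V)^a\,\Phi$. Thus $\langle p^2\rangle^{3a/2}\ge c/\Phi$, and Eq. (20) gives the lower bound in Eq. (1).

A single reservoir already illustrates how few photons the aiming requires. Take $\epsilon=0$ and a polarized cloud at 15 $\mu$K. Let the target be a union of boxes that contains the ball $|\mathbf p|\le0.234$ and lies within $|\mathbf p|\le0.235$. Launch all other atoms as in (ii), one cell at a time, from within 0.004 of the point $\hat{\mathbf x}-\hat{\mathbf z}$. A single photon with $|\boldsymbol\omega-\hat{\mathbf x}|\le\delta=0.23$ then gives a hit. The mean of $\omega_z^2$ over this cap is at most $\delta^2/4$, so each launch succeeds with probability at least

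$$
\frac{\delta^2}{8}\left(1-\frac{\delta^2}{4}\right)>\frac1{154}. \tag{21}
$$

Every atom is eventually captured, after fewer than 462 photons on average. The sum of the squared kicks has a finite mean, so the energy of the uncaptured atoms tends to zero. After a finite, though very large, number of cycles the whole cloud is below 15 nK, since $0.235^2\,T_{rec}/3=14.9$ nK.

In summary, the lowest temperature to which Raman pulses and optical pumping can bring free $^{40}$K atoms in this model scales as $T_{rec}(1/n+\epsilon)^{\sqrt{2/3}}$. For a perfect dark state this improves the cooling law from $n^{-2/3}$ to about $n^{-0.816}$. For an imperfect one it lowers the limiting temperature from at least a constant times $\epsilon^{2/3}$ to order $\epsilon^{0.816}$. The final sample is spin polarized and contains all the atoms.

These results do not replace the measured record of about 1 $\mu$K. Our constants are far from optimal: with the choice (6), a second reservoir appears only for $\delta$ below about $3\times10^{-7}$. We have not shown an advantage over conventional Raman cooling at the cycle numbers of present experiments. We also count pumping cycles rather than elapsed time. The number and duration of the Raman pulses grow as the target shrinks, and their spontaneous scattering would eventually matter. Collisions, photon reabsorption and Fermi statistics have been neglected. Finally, the lower bound in Eq. (1) does not apply to schemes that localize the atoms in traps and then expand them.

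A practical version would not need a long cascade. With just one intermediate reservoir, of half-side $\delta_1=\delta^{1/6}$, Eqs. (10) and (11) with $1/w_0=8\delta_1^3/\delta$ give a mean capture time of at most $C\delta^{-5/2}$ cycles. This corresponds to the temperature exponent 4/5, already close to the optimum. The scheme requires only a dark state, a few auxiliary sublevels and a fixed probability of being pumped with one photon, so it should also be applicable to other alkali atoms.

---

[1] B. DeMarco and D. S. Jin, Science **285**, 1703 (1999).

[2] G. Modugno, C. Benkő, P. Hannaford, G. Roati, and M. Inguscio, Phys. Rev. A **60**, R3373 (1999).

[3] D. Rio Fernandes *et al.*, Europhys. Lett. **100**, 63001 (2012).

[4] F. Sievers *et al.*, Phys. Rev. A **91**, 023426 (2015).

[5] E. Zohar, Y. Florshaim, O. Zilberman, A. Stern, and Y. Sagi, arXiv:2208.05160 (2022).

[6] A. Aspect, E. Arimondo, R. Kaiser, N. Vansteenkiste, and C. Cohen-Tannoudji, Phys. Rev. Lett. **61**, 826 (1988).

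[7] M. Kasevich and S. Chu, Phys. Rev. Lett. **69**, 1741 (1992).

[8] V. Boyer, L. J. Lising, S. L. Rolston, and W. D. Phillips, Phys. Rev. A **70**, 043405 (2004).

[9] N. Davidson, H.-J. Lee, M. Kasevich, and S. Chu, Phys. Rev. Lett. **72**, 3158 (1994); the temperature is quoted in the convention of Ref. [8].

[10] J. Reichel *et al.*, Phys. Rev. Lett. **75**, 4575 (1995).

[11] F. Bardou, J.-P. Bouchaud, A. Aspect, and C. Cohen-Tannoudji, *Lévy Statistics and Laser Cooling* (Cambridge University Press, Cambridge, 2002).

[12] T. Akimoto, E. Barkai, and G. Radons, Phys. Rev. E **105**, 064126 (2022).

[13] D. Kanbe, E. Barkai, and T. Akimoto, arXiv:2611.22436 (2026).

[14] C. H. R. Ooi, K.-P. Marzlin, and J. Audretsch, arXiv:quant-ph/0107103 (2001).

[15] A. Kuhn, H. Perrin, W. Hänsel, and C. Salomon, arXiv:1109.5237.

[16] W. Ketterle and D. E. Pritchard, Phys. Rev. A **46**, 4051 (1992).

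[17] T. Chanelière, D. Comparat, and H. Lignier, arXiv:1806.06906 (2018).

[18] R. S. Strichartz, Trans. Amer. Math. Soc. **148**, 461 (1970).

[19] W. Littman, Proc. Sympos. Pure Math. **23**, 479 (1973).
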